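\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Newton}{Newton}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathsf{w}}
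\newcommand{\wt}{\widetilde}

\title[Monomials of $F$-polynomials from Bruhat intervals]{A uniform Bruhat interval description of the monomials of $F$-polynomials in all acyclic types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~B.~Brodsky and C.~Stump proposed a root-theoretic description of the Newton polytopes and the monomials of $F$-polynomials for acyclic seeds of finite type.
We prove such a description for every acyclic skew-symmetrizable initial seed and every cluster monomial.
The vertices of the Newton polytope are the weights in a twisted Bruhat interval starting at the $g$-vector, reflection factorizations of the Coxeter element triangulate the polytope, and each of its lattice points is an exponent vector.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A=(a_{ij})$ be a symmetrizable generalized Cartan matrix of size~$n$, and let $V$ be the real vector space with basis $\alpha_1,\dots,\alpha_n,\omega_1,\dots,\omega_n$.
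Define linear forms $\alpha_i^\vee$ and reflections $s_i$ by
\[
  \langle\alpha_j,\alpha_i^\vee\rangle=a_{ij},\qquad
  \langle\omega_j,\alpha_i^\vee\rangle=\delta_{ij},\qquad
  s_i(\lambda)=\lambda-\langle\lambda,\alpha_i^\vee\rangle\alpha_i .
\]
The $s_i$ generate a possibly infinite Coxeter group~$W$.
We write $\Phi\supseteq\Phi^+$ for its real roots and positive real roots, $L=\sum\ZZ\alpha_i$ for the root lattice, and $L^+=\sum\ZZ_{\ge0}\alpha_i$.
The Coxeter element $c=s_1\cdots s_n$ determines the exchange matrix with zero diagonal and with entries $b_{ij}=-a_{ij}$ for $i<j$ and $b_{ij}=a_{ij}$ for $i>j$.
Up to relabelling, every acyclic skew-symmetrizable matrix has this form.
Let $\Alg(W,c)$ be the cluster algebra with this initial matrix, initial cluster~$\x$, and principal coefficients~$\y$, see~\cite{FZ}.

A \emph{cluster monomial} $u(\x,\y)$ is a monomial in the variables of one cluster.
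It has the \emph{$F$-polynomial} $F_u(\y)=u(\mathbf 1,\y)$ and the \emph{$g$-vector} $\sum g_i\omega_i$, where $u(\x,0)=\prod x_i^{g_i}$.
We read the exponent vectors of $F_u$ as elements of~$L$ and denote their convex hull by $\Newton(F_u)$.
Since initial cluster variables have $F$-polynomial~$1$, \emph{we always assume that none of them is a factor of~$u$}.

\medskip

For finite~$W$ and a cluster variable~$u$, S.~B.~Brodsky and C.~Stump conjectured that $\Newton(F_u)$ is, up to a shift, the convex hull of the values of the weight function of a subword complex at one position, and that all its lattice points are exponent vectors~\cite[Conjectures~2.11 and~2.12]{BS}.
They proved this in type~$A_n$ and checked it up to rank~$8$.
The following has been obtained since.
\begin{itemize}
  \item D.~Jahn, R.~L\"owe, and C.~Stump proved the first conjecture~\cite[Theorem~1.2]{JLS}. Their proof builds on~\cite{AHL,BCDMTY,PPPP} and uses the type cone of the finite $g$-vector fan.
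  \item For symmetric~$A$ of any type, J.~Fei described the vertices and facets of $\Newton(F_u)$ through quiver representations and proved that all lattice points occur~\cite{Fei}.
  \item K.~Lee, L.~Li, and R.~Schiffler constructed the Newton polytopes of cluster variables in rank~$3$~\cite{LLS}, and A.~Mattoo and M.~Sherman-Bennett studied their lattice points in types~$A$ and~$D$~\cite{MSB}.
  \item In the preprint~\cite{LP}, F.~Li and J.~Pan give a recursive construction of the Newton polytopes for arbitrary initial seeds and state the lattice point property in that generality.
\end{itemize}
To our knowledge, no description of these polytopes in terms of~$W$ was available for general infinite~$W$.
In that case there is no longest element from which to build the subword complex, and a $g$-vector need not lie in the Tits cone or in its negative.

\smallskip
\begin{center}
\emph{Our aim is to read off all monomials of $F_u$ from $W$, $c$, and the $g$-vector,\\ with no assumption on the type.}
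\end{center}
\smallskip

We do so in two steps, both valid for all cluster monomials of $\Alg(W,c)$.
\begin{enumerate}
  \item Our main result, Theorem~\ref{thm:vertices}, identifies the vertices of $\Newton(F_u)$ with the weights in a Bruhat interval from $g$ to $c^{-1}g$. It also triangulates the polytope by factorizations of~$c$ into $n$ reflections.
  \item Theorem~\ref{thm:lattice} shows that all lattice points occur. This gives the explicit list of monomials in Corollary~\ref{cor:list}.
\end{enumerate}
Corollary~\ref{cor:finite} recovers both conjectures of~\cite{BS} as a special case.
We do not determine the coefficients of the monomials.

\begin{remark}
For symmetric~$A$, Theorem~\ref{thm:lattice} is Fei's theorem, which we use.
Its statement for general~$A$ is contained in what is asserted in~\cite{LP}.
We make no use of that paper, and instead give a short geometric proof by a fixed point argument.
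\end{remark}

\begin{remark}
Bruhat interval polytopes were studied by E.~Tsukerman and L.~Williams~\cite{TW}.
Intervals whose ends differ by a Coxeter element appear, for finite~$W$ and with other aims, in~\cite{BGST,KSS}.
Outside the Tits cone, our order is a parabolic version of M.~Dyer's twisted Bruhat order~\cite{Dy2}, and we borrow his twisted length function.
The list in Corollary~\ref{cor:list} has the shape of the Lakshmibai--Seshadri paths of~\cite{Lit}.
\end{remark}

The following running example is of indefinite and non-symmetric type.

\begin{example}\label{ex:one}
Let $n=2$, $a_{12}=-2$, and $a_{21}=-3$, and put $p=1+y_1$.
The mutation sequence $1,2,1$ ends in a cluster whose two $F$-polynomials are
\[
  p^2+y_1^2y_2\qquad\text{and}\qquad p^5+3y_1^2y_2p^3+3y_1^4y_2^2p+y_1^5y_2^3 .
\]
The product $u$ of these two variables has $g$-vector $g=-7\omega_1+17\omega_2$, and
\[
  F_u=p^7+4y_1^2y_2p^5+6y_1^4y_2^2p^3+y_1^5y_2^3\,p\,(1+4y_1)+y_1^7y_2^4 .
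\]
Its $22$ exponent vectors are the lattice points of the quadrilateral with vertices $0$, $7\alpha_1$, $5\alpha_1+3\alpha_2$, and $7\alpha_1+4\alpha_2$.
\end{example}

\section{Definitions and main results}

For $\lambda,\mu\in V$, write $\lambda\le\mu$ if $\mu-\lambda\in L^+$.
Fix $g\in\sum\ZZ\omega_i$.
A sequence $T=(t_1,\dots,t_m)$ of reflections of~$W$ has the \emph{weights}
\[
  \w(T,j)=t_j\cdots t_1(g),\qquad 0\le j\le m .
\]
We call $T$ an \emph{ascending word} for~$g$ if
\[
  t_1\cdots t_m=c\qquad\text{and}\qquad g=\w(T,0)\le\w(T,1)\le\dots\le\w(T,m)=c^{-1}g .
\]
Then $m\ge n$ by~\cite[Theorem~1.4]{IS}, and $T$ is \emph{reduced} if $m=n$.
We set
\begin{align*}
  \Int(g)&=\{\w(T,j) : T\text{ an ascending word for $g$, and $j$ arbitrary}\},\\
  \Sigma(T)&=\conv\{\w(T,j)-g : 0\le j\le m\}.
\end{align*}
The differences $\w(T,j)-g$ depend only on $T$ and the numbers $\langle g,\alpha_i^\vee\rangle$.
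For finite~$W$, one may therefore work in the usual $n$-dimensional weight space.

\begin{lemma}\label{lem:bruhat}
Suppose that $g$ lies in the orbit of a dominant weight~$\omega$, as is always the case for finite~$W$.
Then $\Int(g)$ is the set of weights on the increasing Bruhat chains from $g$ to $c^{-1}g$ in $W\omega$, that is, the Bruhat interval with these ends.
\end{lemma}

\begin{proof}
The Bruhat order on $W\omega\cong W/\operatorname{Stab}(\omega)$, oriented so that $\omega$ is on top, is generated by the pairs $\lambda<t\lambda$ for reflections~$t$.
So an ascending word gives a chain.
Conversely, let $(t_1,\dots,t_m)$ give a chain from $g$ to $c^{-1}g$.
Then $c=zt_1\cdots t_m$ with $zg=g$.
The stabilizer of $g$ is generated by reflections, so we obtain an ascending word by prepending reflections that fix~$g$.
\end{proof}

For other~$g$, the stabilizer need not be generated by reflections, and the condition $t_1\cdots t_m=c$ is part of what we mean by the twisted interval $\Int(g)$.

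\begin{theorem}\label{thm:vertices}
Let $u$ be a cluster monomial of $\Alg(W,c)$ with $g$-vector~$g$.
\begin{enumerate}
  \item The vertices of $\Newton(F_u)$ are precisely the points $\lambda-g$ with $\lambda\in\Int(g)$.
  \item The polytopes $\Sigma(T)$ of the reduced ascending words~$T$ are simplices. Together with their faces, they triangulate $\Newton(F_u)$.
  \item The two ends of any edge of $g+\Newton(F_u)$ are exchanged by a reflection of~$W$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lattice}
For every cluster monomial $u$ of $\Alg(W,c)$, the set of exponent vectors of $F_u$ is $\Newton(F_u)\cap L$.
\end{theorem}

These are proved in Sections~\ref{sec:vertices} and~\ref{sec:lattice}.
For a reduced ascending word~$T$, let $\beta_j$ be the positive root of~$t_j$, and define integers $\kappa_j\ge0$ by
\[
  \w(T,j)-\w(T,j-1)=\kappa_j\beta_j .
\]

\begin{corollary}\label{cor:list}
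The exponent vectors of $F_u$ are exactly the sums
\[
  r_1\kappa_1\beta_1+\dots+r_n\kappa_n\beta_n
  \qquad\text{with}\quad 1\ge r_1\ge\dots\ge r_n\ge0\quad\text{and}\quad r_j\kappa_j\in\ZZ,
\]
where $T$ runs through the reduced ascending words for~$g$.
The normalized $n$-dimensional volume of $\Newton(F_u)$ is $\sum_T\kappa_1\cdots\kappa_n$.
\end{corollary}

\begin{proof}
Without the integrality condition, the displayed sums are the points of $\Sigma(T)$.
By~\cite[Theorem~1.4]{IS}, $T$ is obtained from $(s_1,\dots,s_n)$ by moves $(t,t')\leftrightarrow(tt't,t)$ on adjacent letters.
These preserve the lattice spanned by the roots, so $\beta_1,\dots,\beta_n$ is a basis of~$L$.
Both claims now follow from the two theorems, since a word with all $\kappa_j>0$ is determined by its simplex.
\end{proof}

\begin{example}
In Example~\ref{ex:one}, the reduced ascending words and their shifted weights are
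\[
\begin{array}{|c|c|c|c|}\hline
  T & \w(T,0)-g & \w(T,1)-g & \w(T,2)-g\\\hline
  (s_1,\ s_2) & 0 & 7\alpha_1 & 7\alpha_1+4\alpha_2\\
  (s_1s_2s_1s_2s_1,\ s_1s_2s_1) & 0 & 5\alpha_1+3\alpha_2 & 7\alpha_1+4\alpha_2\\\hline
\end{array}
\]
They cut the quadrilateral into triangles of normalized areas $7\cdot4$ and $1\cdot1$.
\end{example}

We next return to subword complexes.
Let $W$ be finite with longest element~$w_\circ$, and let $q_1\cdots q_{n+N}$ be the word $s_1\cdots s_n$ followed by the $c$-sorting word of~$w_\circ$.
A \emph{facet} $I$ is a set of positions whose complement is a reduced word for~$w_\circ$.
Its weight at position~$k$ is $\w(I,k)=x(\omega_{q_k})$, where $x$ is the product of the letters before position~$k$ that are not in~$I$.
Let $I_{\mathrm g}=\{1,\dots,n\}$ and $I_{\mathrm{ag}}$ be the lexicographically first and last facets.

\begin{corollary}\label{cor:finite}
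Let $k>n$, and let $u$ be the cluster variable with $d$-vector $\beta=q_{n+1}\cdots q_{k-1}(\alpha_{q_k})$.
Then the vertex set of $\Newton(F_u)$ is
\[
  \{\w(I,k)-\w(I_{\mathrm{ag}},k) : I\text{ a facet}\}.
\]
Hence Theorems~\ref{thm:vertices} and~\ref{thm:lattice} contain~\cite[Conjectures~2.11 and~2.12]{BS}.
\end{corollary}

\begin{proof}
By~\cite[Corollary~2.9 and Section~3]{BS}, we have $\w(I_{\mathrm{ag}},k)=g$ and $\w(I_{\mathrm g},k)=g+\beta$.
The latter weight is $c^{-1}g$ by Lemma~\ref{lem:dvector} below.
It is also shown in~\cite[Section~3]{BS} that an increasing flip fixes the weight at~$k$ or lowers it by a reflection.
Every facet lies on a sequence of increasing flips from $I_{\mathrm g}$ to $I_{\mathrm{ag}}$, so $\w(I,k)\in\Int(g)$ by Lemma~\ref{lem:bruhat}.

Conversely, let $\lambda\in\Int(g)$ and $\omega=\omega_{q_k}$.
Write $x_0=q_{n+1}\cdots q_{k-1}$ as $z_0p$, where $p$ fixes $\omega$ and $z_0$ is the minimal coset representative for $x_0\omega=c^{-1}g$.
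Let $c'$ be the subproduct of~$c$ on the support of~$\beta$.
By Lemma~\ref{lem:dvector}, its letters, applied from right to left, strictly lower $c^{-1}g$ to~$g$.
So $c'z_0$ is the minimal representative for~$g$.
The minimal representative $z$ for~$\lambda$ thus satisfies $z_0\le z\le c'z_0$ in the Bruhat order of~$W$, and $x=zp$ satisfies $x_0\le x\le c'x_0$.
The upper bound gives a reduced word for~$x$ inside $q_1\cdots q_{k-1}$.
The lower bound gives $x^{-1}w_\circ\le x_0^{-1}w_\circ$, and hence a reduced word for $x^{-1}w_\circ$ inside $q_k\cdots q_{n+N}$.
Their concatenation is the complement of a facet~$I$ with $\w(I,k)=x\omega=\lambda$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:lattice} fails for products of incompatible cluster variables.
Take the star with centre~$0$ and leaves $1,\dots,6$, and $c=s_0s_1\cdots s_6$.
For distinct leaves $i,j$ there is a cluster variable with $F$-polynomial $1+y_0(1+y_i)(1+y_j)$.
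The product over $ij\in\{12,13,23,45,46,56\}$ contains $1$ and $y_0^6y_1^2\cdots y_6^2$.
It does not contain $y_0^3y_1\cdots y_6$, because two disjoint triangles have no perfect matching.
\end{remark}

\section{Proof of Theorem~\ref{thm:vertices}}\label{sec:vertices}

We first show that reduced words reach all of $\Int(g)$.
We then match reduced words with chains of submodules of a rigid representation of an unfolded quiver.

\subsection{Shortening ascending words}

We use the following facts on a reflection subgroup $D\subseteq W$, see~\cite{Dy1}.
It is a Coxeter group whose positive roots are the $\gamma\in\Phi^+$ with $s_\gamma\in D$.
These are nonnegative combinations of its simple roots, and the length in~$D$ of an element is the number of them that it makes negative.
If $D$ is generated by two distinct reflections, then it has two simple roots.

\begin{proposition}\label{prop:shorten}
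Suppose that $(s_1,\dots,s_n)$ is ascending for~$g$.
Then the weights of any ascending word~$T$ are among the weights of one reduced ascending word.
\end{proposition}

\begin{proof}
Let $\Phi_\lambda^+=\{\gamma\in\Phi^+:s_\gamma\lambda=\lambda\}$, and let $W_\lambda$ be generated by the corresponding reflections.
Then $xW_\lambda x^{-1}=W_{x\lambda}$.
Call a sequence $(t_1,\dots,t_m)$ of reflections a \emph{path} if its weights increase strictly and $t_m\cdots t_1\in c^{-1}W_g$.
Deleting from an ascending word the letters that fix the current weight yields a path with the same weights.
For $(s_1,\dots,s_n)$, let $J$ index the remaining letters and let $c_J$ be their product.
Moving the deleted letters to the left by conjugation shows that
\begin{equation}\label{eq:cJ}
  c=z\,c_J,\qquad\text{where $z$ is a product of $n-|J|$ reflections fixing $g$.}
\end{equation}
The length of a path is at most the height of $c^{-1}g-g$.
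So we may choose a longest path $(t_1,\dots,t_m)$ whose weights include those of~$T$.
By~\eqref{eq:cJ}, it suffices to show that $t_1\cdots t_m=c_J$ and $m\le|J|$.

\smallskip
We claim that each step $\lambda<\mu=s_\beta\lambda$ of this path, with $\beta\in\Phi^+$, satisfies $s_\beta\Phi_\lambda^+\subseteq\Phi^+$.
Suppose that $s_\beta\gamma<0$ for some $\gamma\in\Phi_\lambda^+$.
Then $\gamma\neq\beta$.
Let $\xi,\eta$ be the simple roots of $D=\langle s_\beta,s_\gamma\rangle$.
As $s_\beta$ makes both $\beta$ and $\gamma$ negative, $\beta$ is not simple in~$D$.
So it is a combination of $\xi$ and $\eta$ with two positive coefficients.
The rotation subgroup of~$D$ is generated by $s_\beta s_\gamma$, and also by $s_\eta s_\xi$.
Its order is $2$, $3$, $4$, $6$, or $\infty$ because $W$ is crystallographic, so its generator is unique up to inversion.
After exchanging $\xi$ and $\eta$ if necessary, we have $s_\beta s_\gamma=s_\eta s_\xi$, and therefore $\mu=s_\eta s_\xi\lambda$.
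Now
\[
  \mu-\lambda=(s_\xi\lambda-\lambda)+(\mu-s_\xi\lambda)
\]
is the expansion of a positive multiple of $\beta$ in $\xi$ and~$\eta$.
Hence $\lambda<s_\xi\lambda<\mu$.
Since $s_\eta s_\xi\in s_\beta W_\lambda$, replacing $s_\beta$ by $(s_\xi,s_\eta)$ gives a longer path.
This contradiction proves the claim.

It follows that $t_m\cdots t_1$ maps $\Phi_g^+$ onto $\Phi^+_{c^{-1}g}$.
So does $c_J^{-1}$, because $s_i$ makes only $\alpha_i$ negative.
The element $c_Jt_m\cdots t_1$ of $W_g$ thus preserves $\Phi_g^+$ and is the identity.
This shows $t_1\cdots t_m=c_J$.

\smallskip
To bound~$m$, let $\epsilon$ be the indicator function of the negative roots, and put
\[
  \ell_\lambda(x)=-\sum_{\gamma\in\Phi^+,\ x\gamma<0}\sgn\langle\lambda,\gamma^\vee\rangle
  =\frac12\sum_{\gamma\in\Phi}\big(\epsilon(\gamma)-\epsilon(x\gamma)\big)\sgn\langle\lambda,\gamma^\vee\rangle .
\]
The second expression gives $\ell_\lambda(x'x)=\ell_{x\lambda}(x')+\ell_\lambda(x)$.
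Consider a step $\lambda<s_\beta\lambda$, so that $\langle\lambda,\beta^\vee\rangle<0$.
The map $\gamma\mapsto\gamma'=-s_\beta\gamma$ is an involution on the positive roots made negative by~$s_\beta$, and $\gamma^\vee+\gamma'^\vee$ is a positive multiple of~$\beta^\vee$.
So at least one of $\langle\lambda,\gamma^\vee\rangle$ and $\langle\lambda,\gamma'^\vee\rangle$ is negative, and each orbit contributes at least~$0$ to $\ell_\lambda(s_\beta)$.
The fixed point $\beta$ contributes~$1$.
Hence $\ell_\lambda(s_\beta)\ge1$, with equality if $\beta$ is simple.
Summing along the two paths gives $m\le\ell_g(c_J^{-1})=|J|$.
\end{proof}

\subsection{Submodules of rigid modules}

Let $Q$ be an acyclic quiver.
We mark with a tilde the objects attached to its symmetric Cartan matrix, such as $\wt n$, $\wt V$, $\wt L$, $\wt W$, and $\wt c$.
The vertices are ordered so that arrows point from later to earlier vertices.
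Modules are finite-dimensional representations of~$Q$ over~$\CC$, and their dimension vectors lie in~$\wt L$.
We write $\Ext=\Ext^1$; this functor is right exact in both arguments.
The Euler form is given by
\[
  E(\dv X,\dv Y)=\dim\Hom(X,Y)-\dim\Ext(X,Y).
\]
Write $X\perp Y$ if both spaces vanish.
A module $X$ is \emph{rigid} if $\Ext(X,X)=0$.
It then has a dense orbit in its representation space, so it is determined by its dimension vector.
An \emph{exceptional sequence} is a sequence of indecomposable rigid modules with $X_j\perp X_k$ for $j<k$, which is the reverse of the usual order.
It is \emph{complete} if it has length~$\wt n$.
A subcategory is \emph{wide} if it is closed under kernels, cokernels, and extensions.
We use four known results.
\begin{enumerate}
  \item[(R1)] If $R$ is rigid, $\dv R=\dv X+\dv Y$, and $\Ext(X,Y)=0$, then $R$ has a submodule with dimension vector $\dv X$~\cite[Theorem~3.3]{Sch}.
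  \item[(R2)] If $X,Y$ are indecomposable and $\Ext(Y,X)=0$, then every nonzero map $X\to Y$ is injective or surjective. The distinct indecomposable summands of a rigid module form an exceptional sequence in some order~\cite[Section~4]{HR}.
  \item[(R3)] Let $(X_1,\dots,X_p)$ be exceptional. The wide subcategory it generates, and the wide subcategory of all $Y$ with $X_j\perp Y$ for all~$j$, are equivalent to module categories of acyclic quivers with $p$ and $\wt n-p$ vertices~\cite{CB}.
  \item[(R4)] Positive real roots $\gamma_1,\dots,\gamma_{\wt n}$ are the dimension vectors of a complete exceptional sequence if and only if $s_{\gamma_1}\cdots s_{\gamma_{\wt n}}=\wt c$~\cite{IS}.
\end{enumerate}
For a module~$X$, put $g_X=-\sum_vE(\alpha_v,\dv X)\,\omega_v$.

\begin{lemma}\label{lem:steps}
Let $\gamma_1,\dots,\gamma_{\wt n}$ be as in \textup{(R4)}, and write $\dv X=\sum\kappa_j\gamma_j$.
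Then $s_{\gamma_j}\cdots s_{\gamma_1}(g_X)=g_X+\kappa_1\gamma_1+\dots+\kappa_j\gamma_j$ for all~$j$.
\end{lemma}

\begin{proof}
The matrix $\big(E(\gamma_j,\gamma_k)\big)$ is unitriangular, so the $\gamma_j$ form a basis.
For $e=\sum_{k<j}\kappa_k\gamma_k$ we have
$\langle g_X+e,\gamma_j^\vee\rangle=E(e,\gamma_j)-E(\gamma_j,\dv X-e)=-\kappa_j$.
\end{proof}

Let $R$ be rigid with $d=\dv R$, and let $P(R)$ be the convex hull of the dimension vectors of its submodules.
For submodules $U,U'$, right exactness gives $\Ext(U,R/U')=0$.
Therefore
\begin{equation}\label{eq:pairing}
  E(\dv U,\,d-\dv U')=\dim\Hom(U,R/U')\ge0,
\end{equation}
and $U\subseteq U'$ whenever this number is zero.
Call $U$ a \emph{torsion submodule} if $\Hom(U,R/U)=0$.
Part~(1) of the next lemma is known from~\cite{BKT,Fei}.

\begin{lemma}\label{lem:torsion}\leavevmode
\begin{enumerate}
  \item The map $U\mapsto\dv U$ is a bijection from the torsion submodules to the vertices of $P(R)$. Among the torsion submodules on a given face there is a smallest one.
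  \item If $U\subseteq U'$ are torsion submodules, then $\Hom(U,R/U')=0$.
  \item If $U_0\subseteq\dots\subseteq U_r$ are torsion submodules, then the $R_j=U_j/U_{j-1}$ are rigid, and $R_j\perp R_k$ for $j<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ be torsion with $e=\dv U$.
By~\eqref{eq:pairing}, the affine function $x\mapsto E(e,d-x)+E(x,d-e)$ is nonnegative at every $\dv U'$ and vanishes there exactly for $U'=U$.
So $e$ is a vertex and determines~$U$.

Now take a face on which the linear form $\theta$ is maximal.
The submodules maximizing $\theta$ are closed under intersection, because $\dv(U\cap U')+\dv(U+U')=\dv U+\dv U'$.
Let $U$ be the smallest one.
Then $\theta$ is positive on nonzero quotients of $U$ and nonpositive on submodules of $R/U$.
Hence $U$ is torsion.
This gives the second claim, and for faces of dimension zero it gives surjectivity.

(2) The exact sequences
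\begin{gather*}
  \Hom(U,R/U)\to\Ext(U,U)\to\Ext(U,R),\\
  \Hom(U,R/U)\to\Ext(R/U,R/U)\to\Ext(R,R/U)
\end{gather*}
show that $U$ and $R/U$ are rigid.
As $U'/U$ is a submodule and $R/U'$ a quotient of $R/U$, we get $\Ext(U'/U,R/U')=0$.
So $\Hom(U',R/U')=0$ surjects onto $\Hom(U,R/U')$.

(3) The module $R_j$ is a torsion submodule of the rigid module $R/U_{j-1}$, so it is rigid.
For $j<k$, the space $\Hom(R_j,R_k)$ embeds in $\Hom(U_j,R/U_{k-1})=0$.
Moreover $E(\dv R_j,\dv R_k)=0$ by (2), \eqref{eq:pairing}, and bilinearity.
\end{proof}

A \emph{chain} of vertices of $P(R)$ is a set of vertices whose torsion submodules are nested.

\begin{lemma}\label{lem:chains}
Every point $x\in P(R)$ is in exactly one way a convex combination, with positive coefficients, of a chain of vertices.
\end{lemma}

\begin{proof}
For existence we use induction on the dimension of the smallest face containing~$x$.
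Let $e$ be the smallest vertex of this face.
If $x\ne e$, the ray from $e$ through $x$ leaves the face at a point of a proper subface.
Adding $e$ to a chain for that point gives a chain for~$x$.

Suppose that there are two different such combinations.
After cancelling their common part and rescaling, we obtain a point $x'$ that is a positive convex combination of each of two disjoint chains.
Let $e$ and $e'$ be their smallest elements.
The first combination and Lemma~\ref{lem:torsion}(2) give $E(e,d-x')=0$.
The second combination and~\eqref{eq:pairing} then give $E(e,d-e')=0$.
So the submodule of~$e$ lies in that of~$e'$.
By symmetry $e=e'$, a contradiction.
\end{proof}

\subsection{Unfolding}

Choose positive integers $n_i$ with $n_ja_{ij}=n_ia_{ji}$.
Let $Q$ have vertex set $Q_1\sqcup\dots\sqcup Q_n$ with $Q_i=\ZZ/n_i$.
For $i<j$ with $a_{ij}\neq0$, and for each residue $p$ modulo $n_j|a_{ij}|$, draw an arrow from the class of $p$ in $Q_j$ to the class of $p$ in~$Q_i$.
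Adding~$1$ defines an automorphism $\sigma$ of~$Q$, of some finite order~$h$.
It acts on $\wt V$, on $\wt W$, and on modules.
For $i\ne j$, each vertex in $Q_j$ is joined to $Q_i$ by $|a_{ij}|$ arrows.
Define $\pi\colon\wt V\to V$ by $\alpha_v\mapsto\alpha_i$ and $\omega_v\mapsto\omega_i$ for $v\in Q_i$.

The element $\wt s_i=\prod_{v\in Q_i}s_v$ satisfies $\pi\wt s_i=s_i\pi$.
These elements generate the fixed subgroup $\wt W^\sigma$, because the descent set of a fixed element is a union of sets~$Q_i$.
A fixed element that induces the identity on~$V$ keeps all $\alpha_v$ positive and is therefore trivial.
We obtain the well-known isomorphism
\[
  W\to\wt W^\sigma,\quad x\mapsto\wt x,\qquad\text{with}\quad\pi\wt x=x\pi .
\]

\begin{lemma}\label{lem:orbits}
Consider an exceptional sequence whose members are permuted by~$\sigma$ up to isomorphism.
\begin{enumerate}
  \item Distinct members $X,X'$ of one orbit satisfy $X\perp X'$. The members can be reordered into an exceptional sequence in which each orbit is consecutive.
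  \item For two orbits $O\ne O'$, the numbers $E(\dv X,\dv Y)-E(\dv Y,\dv X)$ with $X\in O$ and $Y\in O'$ are all nonnegative or all nonpositive.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw an edge $X\to Y$ between distinct members if $X\perp Y$ fails.
This directed graph is acyclic and $\sigma$-invariant.
A loop or cycle in its quotient by~$\sigma$ would lift to a path from some $X$ to some $\sigma^kX$, and the translates of this path would close up to a cycle.
So the quotient is acyclic, which proves~(1).

For (2), we may thus assume $Y\perp X$ for all $X\in O$ and $Y\in O'$.
If both signs occur, then after translating by~$\sigma$ there are $X\in O$ and $Y,Y'\in O'$ with $\Hom(X,Y)\ne0$ and $\Ext(X,Y')\ne0$.
By (R2), there is an injection or a surjection $X\to Y$.
In the first case, $\Ext(Y,Y')=0$ surjects onto $\Ext(X,Y')$.
In the second case, some $X'\in O$ surjects onto~$Y'$, and $\Ext(X,X')=0$ surjects onto $\Ext(X,Y')$.
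Both are impossible.
\end{proof}

Unfoldings of acyclic cluster algebras are well known, see~\cite{Dem,HL}.
We include a proof of the form we need.
Write $\Gr_e(M)$ for the variety of submodules of $M$ with dimension vector~$e$.

\begin{proposition}\label{prop:fold}
Let $u$ be a cluster monomial of $\Alg(W,c)$ with $g$-vector~$g$.
There is a module $M$ such that $R=\bigoplus_{k=0}^{h-1}\sigma^kM$ is rigid, $g=\pi(g_M)$, and the exponent vectors of $F_u$ are the vectors $\pi(\dv U)$ for the submodules $U\subseteq M$.
\end{proposition}

\begin{proof}
Consider a $\sigma$-invariant labelled seed of $\Alg(\wt W,\wt c)$, for instance the initial one.
By~\cite[Theorem~1.4]{ST} and (R4), its $c$-vectors $c_v$ are, up to sign and order, the dimension vectors of a complete exceptional sequence.
Since $c_{\sigma v}=\sigma c_v$, the members of this sequence are permuted by~$\sigma$, and the signs are constant on each~$Q_i$.
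By~\cite[(2.9)]{NZ}, the principal part of the exchange matrix has entries $E(c_v,c_w)-E(c_w,c_v)$.
Lemma~\ref{lem:orbits} shows that these vanish for $v,w$ in the same~$Q_i$.
It also shows that, in each column, the entries in the rows of one orbit have weakly the same sign.
The latter holds for the frozen rows as well, since each $c_v$ is a root.

These are the conditions for folding~\cite[Section~4.4]{FWZ}.
Under them, the mutations at the vertices of $Q_i$ commute, and their composite yields another $\sigma$-invariant seed.
This composite becomes the mutation at~$i$ when we add up the rows in each orbit and specialize $x_v\mapsto x_j$, $y_v\mapsto y_j$ for $v\in Q_j$.
By induction, each cluster of $\Alg(W,c)$ is the specialization of a $\sigma$-invariant cluster.
Lift $u$ to a monomial $\wt u$ in the non-initial variables of such a cluster.

By~\cite{CK,DWZ}, these variables correspond to the indecomposable summands of a rigid module, and $\sigma$ permutes those summands.
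The direct sum $M$ corresponding to $\wt u$ therefore has rigid~$R$.
By the same references, $\wt u$ has $g$-vector $g_M$ and $F$-polynomial $\sum_e\chi(\Gr_e(M))\,\y^e$.
Finally, $\Gr_e(M)$ has no odd cohomology for rigid~$M$~\cite{CEFR,Qin}, so its Euler characteristic is positive whenever it is nonempty.
\end{proof}

\begin{lemma}\label{lem:dvector}
The word $(s_1,\dots,s_n)$ is ascending for~$g$, and $c^{-1}g-g$ is the $d$-vector of~$u$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:steps} to the simple modules and $X=M$, and project.
This gives the first claim, as well as $c^{-1}g-g=\pi(\dv M)=:\sum d_i\alpha_i$.
By~\cite[Corollary~6.3]{FZ}, the exponent of $x_i$ in the term of $u$ containing $\y^e$ is
\[
  g_i+\sum_jb_{ij}e_j=-d_i+\sum_{j<i}|a_{ij}|(d_j-e_j)+\sum_{j>i}|a_{ij}|e_j .
\]
This is at least $-d_i$, with equality for the submodule of $M$ consisting of its spaces at $Q_1,\dots,Q_i$.
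\end{proof}

\subsection{Ascending words from chains of submodules}

Fix $u$, $g$, $M$, $R$ as in Proposition~\ref{prop:fold}, and put $d=\dv R$.
The weight $g_R$ is $\sigma$-invariant, and $\pi(g_R)=hg$.
A submodule of $X\oplus Y$ has the dimension vector of the sum of its intersection with~$X$ and its projection to~$Y$.
Hence $P(R)$ is the Minkowski sum of the $P(\sigma^kM)$, and $\pi(P(R))=h\Newton(F_u)$.
Averaging over~$\sigma$, we see that $\pi/h$ restricts to a linear isomorphism of polytopes
\begin{equation}\label{eq:iso}
  P(R)^\sigma\longrightarrow\Newton(F_u),
\end{equation}
where $P(R)^\sigma$ is the set of $\sigma$-invariant points of $P(R)$.

\begin{proposition}\label{prop:words}\leavevmode
\begin{enumerate}
  \item For every ascending word $T$ for~$g$, the points $\w(T,j)-g$ form the image under~\eqref{eq:iso} of a chain of $\sigma$-invariant vertices of $P(R)$.
  \item The image of every such chain is contained in the set of points $\w(T,j)-g$ of some reduced ascending word~$T$.
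\end{enumerate}
\end{proposition}

\begin{proof}
(1) For a reflection $t=xs_ix^{-1}$, the element $\wt t$ is the product of the reflections in the roots $\pm\wt x(\alpha_v)$ with $v\in Q_i$.
Taken positive, these roots form a $\sigma$-orbit $O$ and are mutually orthogonal.
If $\lambda\in\wt V$ is $\sigma$-invariant, then $\kappa=-\langle\lambda,\gamma^\vee\rangle$ is the same for all $\gamma\in O$.
Applying these reflections one after another thus adds $\kappa\gamma$ for each $\gamma\in O$.
If $\pi(\lambda)\le t\pi(\lambda)$, then $\kappa\ge0$.

Expanding each letter in this way turns $T$ into an ascending word in $\wt W$ for~$g_R$.
Among its weights are $\sigma$-invariant ones that project to the $h\,\w(T,j)$.
By Lemma~\ref{lem:steps}, the word of simple reflections is ascending for~$g_R$.
So Proposition~\ref{prop:shorten} applies in~$\wt W$, and these weights occur in a reduced ascending word.
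Let $X_1,\dots,X_{\wt n}$ be the exceptional sequence given for that word by (R4).
By Lemma~\ref{lem:steps}, its weights are $g_R+e_j$, where
\[
  e_j=\kappa_1\dv X_1+\dots+\kappa_j\dv X_j,\qquad e_{\wt n}=d,
\]
with integers $\kappa_k\ge0$.
By (R1), applied to $\bigoplus_{k\le j}X_k^{\kappa_k}$ and $\bigoplus_{k>j}X_k^{\kappa_k}$, each $e_j$ is the dimension vector of a submodule of~$R$.
Since $E(e_j,d-e_k)=0$ for $j\le k$, these submodules are torsion and nested by~\eqref{eq:pairing}.

\smallskip
(2) We may assume that the chain is given by $0=U_0\subset\dots\subset U_r=R$.
By Lemma~\ref{lem:torsion}(3), the modules $R_j=U_j/U_{j-1}$ are rigid.
Their dimension vectors are $\sigma$-invariant, so $\sigma R_j\cong R_j$.
Let $\mathcal S_j$ be the set of simple objects in the wide subcategory generated by~$R_j$.
It is $\sigma$-stable, and it is an exceptional sequence in some order by (R2) and (R3).
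Perpendicular categories are wide, so the relation $R_j\perp R_k$ passes to the members of $\mathcal S_j$ and $\mathcal S_k$ for $j<k$.
Thus $(\mathcal S_1,\dots,\mathcal S_r)$ is exceptional.
We complete it by appending the $\sigma$-stable set $\mathcal S_{r+1}$ of simple objects of its perpendicular category in (R3).
By Lemma~\ref{lem:orbits}, we may order each $\mathcal S_j$ so that orbits are consecutive.

Each $\dv R_j$ is a nonnegative integer combination of the dimension vectors in~$\mathcal S_j$.
By Lemma~\ref{lem:steps}, the word of reflections of our sequence is therefore ascending for~$g_R$, and it reaches $g_R+\dv U_j$ at the end of~$\mathcal S_j$.

It remains to fold this word.
As $\sigma$ permutes a basis of $\RR\wt L$, the number of orbits is the dimension~$n$ of its fixed space.
The reflections of the $k$-th orbit commute, so their product is a $\sigma$-invariant involution $\wt t_k$ with $t_k\in W$.
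All roots of an orbit have the same image under~$\pi$, so $t_k-1$ has rank at most one.
Every involution of $W$ is conjugate to the longest element of a finite standard parabolic subgroup that acts as $-1$ on the span of the simple roots of this subgroup~\cite{Ric}.
Hence $t_k$ is a reflection.
Applying $\pi/h$ shows that $(t_1,\dots,t_n)$ is the required word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Let $x\in P(R)^\sigma$.
The chain attached to $x$ by Lemma~\ref{lem:chains} is $\sigma$-stable by uniqueness.
Its members have distinct heights, so each of them is $\sigma$-invariant.
It follows that the vertices of $P(R)^\sigma$ are the $\sigma$-invariant vertices of $P(R)$.
It also follows that the chains of such vertices are affinely independent, and that the relative interiors of their convex hulls partition $P(R)^\sigma$.
So these chains form a triangulation.
Claims (1) and (2) now follow from~\eqref{eq:iso} and Proposition~\ref{prop:words}.

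For (3), let $\theta$ be a linear form that is maximal on $\Newton(F_u)$ exactly along the given edge.
The chain of the midpoint consists of the two ends, so they come from torsion submodules $U\subset U'$.
Both maximize $\theta\pi$ on $P(R)$.
Hence $U'/U$ is semistable, meaning that $\theta\pi$ vanishes on it and is nonpositive on its submodules.
Semistable modules form a wide subcategory, so $\theta\pi$ vanishes on the wide subcategory generated by $U'/U$.
Consider the word constructed in Proposition~\ref{prop:words}(2) from $0\subseteq U\subset U'\subseteq R$.
All its shifted weights between the two ends lie on the edge, and they are vertices.
A single letter of this word therefore takes one end to the other.
\end{proof}

\section{Proof of Theorem~\ref{thm:lattice}}\label{sec:lattice}

We use Fei's theorem~\cite[Theorem~5.2]{Fei} in the following form.
\begin{enumerate}
  \item[(R5)] If $R'$ is a rigid module over an acyclic quiver, then every lattice point of $P(R')$ is the dimension vector of a submodule.
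\end{enumerate}
By Proposition~\ref{prop:fold}, we have $\Newton(F_u)=\pi(P(M))$.
The difficulty is that a lattice point in a projection of a lattice polytope need not come from a lattice point.
We therefore apply (R5) to a different quiver, and return to $M$ through a fixed point.
The following lemma combines standard geometry of quiver Grassmannians, as in~\cite{Sch,CEFR}, with a classical property of unirational varieties.

\begin{lemma}\label{lem:fixed}
Let $R'$ be a rigid module over an acyclic quiver.
If $X=\Gr_e(R')$ is nonempty, then every automorphism of the variety $X$ has a fixed point.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the affine space of all representations on the graded vector space underlying~$R'$.
Let $Z$ be the variety of pairs $(\rho,U)$, where $\rho\in\mathcal R$ and $U$ is a submodule of $\rho$ with dimension vector~$e$.
It is a vector bundle over a product of Grassmannians, so it is smooth, irreducible, and rational.
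Over the open orbit of~$R'$, the spaces $\Hom(R',\rho)$ have constant dimension and form a vector bundle.
A local section through the identity gives isomorphisms $R'\to\rho$ for all $\rho$ in a Zariski neighbourhood $\mathcal U$ of~$R'$.
These identify $\mathcal U\times X$ with an open subset of~$Z$.
Thus the projective variety $X$ is smooth, irreducible, and unirational.

Consequently $H^q(X,\mathcal O_X)=0$ for $q>0$, see~\cite{Ser}.
The alternating trace of any automorphism on $H^*(X,\mathcal O_X)$ is therefore~$1$.
By the holomorphic Lefschetz formula~\cite{AB}, this trace would be $0$ if there were no fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $M$ and $R$ be as in Proposition~\ref{prop:fold}, and let $e\in\Newton(F_u)\cap L$.
We have to find a submodule $U_0\subseteq M$ with $\pi(\dv U_0)=e$.

Consider the skew group algebra $\Lambda=\CC Q\rtimes\langle\sigma\rangle$.
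Its extension groups are the $\sigma$-invariants of those over $\CC Q$, so $\Lambda$ is hereditary, see~\cite{RR}.
Being finite-dimensional over~$\CC$, it is Morita equivalent to the path algebra of an acyclic quiver.
The exact functor
\[
  \Ind Y=\Lambda\otimes_{\CC Q}Y=\bigoplus_{k\in\ZZ/h}\sigma^k\otimes Y
\]
sends $M$ to a $\Lambda$-module whose restriction to $\CC Q$ is~$R$.
Hence $\Ind M$ is rigid.
Since $\Ind\sigma Y\cong\Ind Y$, there is a homomorphism $\iota\colon L\to K_0(\operatorname{mod}\Lambda)$ with
\[
  [\Ind Y]=\iota\big(\pi(\dv Y)\big)\qquad\text{for all }Y.
\]
It is injective, because restricting to $\CC Q$ and applying $\pi$ takes $\iota(x)$ to~$hx$.

The point $e$ is a convex combination of points $\pi(\dv U)$ with $U\subseteq M$.
So $\iota(e)$ is an integral class that is a convex combination of the classes of the submodules $\Ind U\subseteq\Ind M$.
Let $X$ be the variety of $\Lambda$-submodules of $\Ind M$ of class $\iota(e)$.
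Morita equivalence identifies $X$ with a quiver Grassmannian of a rigid module, and $X$ is nonempty by (R5).

Let $\zeta$ be a primitive $h$-th root of unity.
On any induced module, let $\psi$ be multiplication by $\zeta^k$ on the summand $\sigma^k\otimes Y$.
This map is $\CC Q$-linear and satisfies $\psi\sigma=\zeta\sigma\psi$.
So it takes a $\Lambda$-submodule $U$ to a $\Lambda$-submodule, which is isomorphic to the twist of $U$ in which $\sigma$ acts as $\zeta^{-1}\sigma$.
Twisting is an exact autoequivalence, and $\psi$ shows that it preserves the isomorphism class of every induced module.
Thus it fixes $\iota(e)$, and $\psi$ induces an automorphism of~$X$.

By Lemma~\ref{lem:fixed}, some $U\in X$ is stable under~$\psi$.
Then $U$ is the direct sum of its intersections with the eigenspaces $\sigma^k\otimes M$.
These intersections are $\CC Q$-submodules, and $\sigma$ permutes them cyclically.
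Hence $U=\Ind U_0$ for a submodule $U_0\subseteq M$.
We obtain $\iota(\pi(\dv U_0))=\iota(e)$, and so $\pi(\dv U_0)=e$.
\end{proof}

\end{document}
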